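# Avalanches and the lifetime of interacting Thouless pumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a Thouless pump of free fermions is switched on suddenly at frequency $\omega$, the pumped charge acquires a small error, quadratic in $\omega$ for the Rice-Mele model, which does not grow from cycle to cycle. We determine what replaces this statement in the presence of interactions. For every chain with a stable gap, we prove that the error in the $m$-th cycle is at most $C\omega e^{\Gamma m}$, uniformly in the system size. We then construct a translation-invariant chain that attains both the power of $\omega$ and the exponential growth. Its excitations multiply like the Fibonacci numbers and reverse the current after $\log_\phi(1/\omega)+O(1)$ cycles, where $\phi$ is the golden ratio. The lifetime guaranteed by a stable gap is therefore logarithmic in $1/\omega$, and no longer. Finally, we show that a gap without stability guarantees nothing, because quantization can fail in the first cycle however slow the drive.

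## I. Introduction

A Thouless pump converts the slow cyclic modulation of a gapped chain into the transport of an integer charge per cycle [1]. Niu and Thouless showed that this integer survives disorder and interactions, provided that the system follows its ground state [2]. A real pump, however, runs at a finite frequency $\omega$ and has to be started at some instant. The review by Citro and Aidelsburger [3] describes the consequences for free fermions. In the clean Rice-Mele (RM) model, a sudden start produces an error of order $\omega^2$, which stays of that order after arbitrarily many cycles [4].

The rigorous results for interacting systems concern a gentler start. The overlap with the ground state is quickly lost in a long chain [5], but local observables obey adiabatic theorems that are uniform in the system size [6,7]. The corrections are smaller than any power of $\omega$ for a smoothly started Laughlin pump [8], and local errors are stretched-exponentially small for analytic drives [9]. These theorems assume that time derivatives of the Hamiltonian vanish initially, or that the initial state is suitably dressed. They do not cover a drive that is simply switched on.

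Long lifetimes have also been predicted in more specific settings. Exponentially long ones were found for interacting narrow bands [10], for disordered free fermions [11], and for certain Mott insulators with hot spins [12]. Reference [12] also explains a rapid breakdown for cycles along which the spin gap closes. It is thus natural to expect that a slow pump whose gap never closes will run for a very long time.

Here we show that this expectation fails after a sudden start, and we find the optimal replacement. In Sec. II we state three theorems, which are proved in Secs. III–V. Two ideas come from earlier work. The relative boundedness of perturbations is the central tool in proofs of gap stability [13]. Exact level crossings were used by Turaev to obtain exponential energy growth of a single slowly driven particle [14]. Particle avalanches also occur in static models of dielectric breakdown [15]. To our knowledge, an avalanche driven by an arbitrarily slow, uniformly gapped pump cycle has not been demonstrated before.

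## II. Quantized transport after a sudden start

Consider a ring of $L$ cells of spins or fermions, each with a finite-dimensional Hilbert space and an integer charge $q_x$. The Hamiltonian $H(s)=\sum_X\Phi(X,s)$ is smooth and $2\pi$-periodic in $s$, and has finite range. Its terms conserve charge, and they and their derivatives are bounded uniformly in $X$ and $L$. Translation invariance is not required. We assume a unique ground state $\Omega(s)$, with energy $E_0(s)$ and a gap of at least $\Delta>0$ for all $s$ and $L$.

Let $H(s,\kappa)$ be obtained by conjugating each term with $\exp(-i\kappa\sum_{x\in X}xq_x)$. The total current is $J=\partial_\kappa H|_{\kappa=0}$. We set $\hbar=1$ and drive the system with $H(\omega t)$ for $t\ge0$, where $\omega\le1$. The charge pumped through a bond in the $m$-th cycle, averaged over bonds, is

$$
Q_m=\frac1L\int_{(m-1)T}^{mT}\langle J\rangle\,dt,\qquad T=\frac{2\pi}{\omega}. \tag{1}
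$$

It is to be compared with the Niu-Thouless value

$$
\nu=\frac1L\int_0^{2\pi} i\big(\langle\partial_s\Omega|\partial_\kappa\Omega\rangle-\mathrm{c.c.}\big)_{\kappa=0}\,ds , \tag{2}
$$

which is an integer up to finite-size corrections [2,16]. Unless stated otherwise, the initial state is $\Omega(0)$. We define the *lifetime* $m_*$ as the first cycle with $\limsup_{L\to\infty}|Q_m-\nu|>1/2$.

We call a Hermitian, charge-conserving sum $A=\sum_XA(X)$ *extensive* if, for every $n$,

$$
\|A\|_n=\sup_x\sum_{X\ni x}(1+\operatorname{diam}X)^n\|A(X)\|
$$

is bounded uniformly in $L$ and $s$. We write $\langle A\rangle_0$ for the expectation value in $\Omega(s)$. The gap is *stable* if there are constants $K,n_0$, independent of $L$ and $s$, such that

$$
\pm\big(A-\langle A\rangle_0\big)\le K\|A\|_{n_0}\,(H-E_0) \tag{S}
$$

for every extensive $A$ that has $\Omega(s)$ as an eigenvector. Appendix A shows that (S) holds whenever small extensive perturbations cannot make the ground state degenerate. It also shows that (S) holds for the RM pump with weak interactions and weak disorder.

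**Theorem 1 (stable gap).** *Assume (S). There are constants $C,\Gamma$ such that, for all $m$, $\omega$ and $L$, and for every initial state with mean energy $E_0(0)+Le_0$,*

$$
|Q_m-\nu|\le C\Big(\omega+\frac{e_0}{\omega}\Big)e^{\Gamma m}+\frac{C}{\omega L}. \tag{3}
$$

*In particular, a sudden start from the ground state gives $m_*\ge\Gamma^{-1}\ln(1/\omega)-O(1)$.*

**Theorem 2 (avalanche).** *Let $\phi=(1+\sqrt5)/2$. There is a constant $\xi>0$ with the following property. For every $\mu>0$ there is a translation-invariant nearest-neighbor chain, independent of $\omega$, which satisfies (S) with $\Delta=1$ and $\nu=1$, and for which*

$$
\frac{\mu^2}{20}\,\omega\phi^m\le 1-Q_m\le\mu^2\,\omega\phi^m \tag{4}
$$

*whenever $m\ge m_0(\mu)$, $\omega\phi^m\le\xi$, $\omega\le\omega_0(\mu)$ and $L\ge L_0(\omega)$.*

*If $\mu^2\ge66/\xi$, then $m_*=\log_\phi(1/\omega)+O(1)$, and $Q_m\le-1$ for $m=\lfloor\log_\phi(\xi/\omega)\rfloor$. The same chain, started instead at a point of the cycle where all derivatives of $H$ vanish, obeys $|Q_m-1|\le C_nm^2\omega^n$ for every $n$.*

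**Theorem 3 (gap alone).** *There is a finite-range chain, independent of $\omega$, with a unique ground state, $\Delta=1$ and $\nu=1$, for which*

$$
\limsup_{\omega\to0}\ \limsup_{L\to\infty}\ Q_1\le-1 .
$$

Theorems 1 and 2 together show that the worst-case lifetime of a stably gapped pump is of order $\ln(1/\omega)$. Theorem 3 shows that the assumption (S) cannot be dropped from Theorem 1.

## III. Pumps with a stable gap

Intuitively, a sudden start deposits an energy density of order $\omega^2$. Under (S), one cycle can multiply this energy by at most a constant. Since an excitation travels a distance of order $1/\omega$ per cycle, the error in the charge is at most of order $\omega e^{\Gamma m}$.

To make this precise, write $e(t)=\langle H-E_0\rangle/L$ and $\delta\langle B\rangle=\langle B\rangle-\langle B\rangle_0$. Primes denote $s$-derivatives. Constants $C$ do not depend on $L$, $\omega$, $m$ or the state.

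### A. Observables and excess energy

Every extensive $B$ has a decomposition (Appendix A)

$$
B=B^d+i[H,\mathcal IB],\qquad B^d\Omega=\langle B\rangle_0\,\Omega , \tag{5}
$$

with $B^d$ and $\mathcal IB$ extensive. By (S), $|\delta\langle B^d\rangle|\le CLe$.

For the commutator, put $Y=\mathcal IB$. Taylor's formula gives, for every real $\lambda$,

$$
0\le\langle e^{i\lambda Y}(H-E_0)e^{-i\lambda Y}\rangle\le Le+\lambda\langle i[Y,H]\rangle+\tfrac12\lambda^2\|[Y,[Y,H]]\| .
$$

The last norm is at most $CL$, so optimizing $\lambda$ yields $|\langle[H,Y]\rangle|\le CL\sqrt e$. The commutator has zero ground-state expectation and $e$ is bounded. Therefore

$$
|\delta\langle B\rangle|\le CL\sqrt e \tag{6}
$$

in every state.

### B. Growth of the energy

Let $G=\mathcal I(H')$. Differentiating $(H-E_0)\Omega=0$ and using Eq. (5) shows that $\Omega'=-iG\Omega$, up to a multiple of $\Omega$. Since $G$ commutes with itself, $\frac{d}{ds}\langle G\rangle_0=\langle G'\rangle_0$. The Heisenberg equation then gives

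$$
\langle i[H,G]\rangle=\frac{d}{dt}\delta\langle G\rangle-\omega\,\delta\langle G'\rangle .
$$

We insert this into $L\dot e=\omega\,\delta\langle H'\rangle$. The corrected energy $f=e-\omega\,\delta\langle G\rangle/L$ then obeys

$$
L\dot f=\omega\,\delta\langle (H')^d\rangle-\omega^2\delta\langle G'\rangle .
$$

By (S) and Eq. (6),

$$
\dot f\le C\omega e+C\omega^2\sqrt e\le C\omega(e+\omega^2).
$$

Equation (6) also gives $|f-e|\le e/2+C_0\omega^2$ for some $C_0\ge1$. Hence $F=f+2C_0\omega^2$ lies between two positive multiples of $e+\omega^2$, and $\dot F\le C\omega F$. Grönwall's inequality yields

$$
e(t)\le C(e_0+\omega^2)\,e^{\Gamma m}\qquad\text{for }t\le mT. \tag{7}
$$

### C. The pumped charge

We now apply Eq. (5) to the current, with $Y=\mathcal IJ$. The Heisenberg equation gives

$$
\langle J\rangle=\langle J\rangle_0+\delta\langle J^d\rangle+\frac{d}{dt}\langle Y\rangle-\omega\langle Y'\rangle . \tag{8}
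$$

The first term is bounded by Bloch's argument [17]. The Hamiltonians $H(s,\pm2\pi/L)$ are unitarily equivalent to $H(s)$, and they equal $H\pm2\pi J/L+O(1/L)$ in norm. The variational principle then forces $|\langle J\rangle_0|\le C$.

We integrate Eq. (8) over the $m$-th cycle. Using the periodicity of $\langle Y\rangle_0$, together with (S) and Eq. (6), we obtain

$$
\Big|Q_m+\frac1L\int_0^{2\pi}\langle Y'\rangle_0\,ds\Big|\le C\max_{t\le mT}\Big(\frac e\omega+\sqrt e\Big)+\frac{C}{\omega L}. \tag{9}
$$

It remains to identify the integral. First-order perturbation theory and Eq. (5) give

$$
(H-E_0)\partial_\kappa\Omega=-(J-\langle J\rangle_0)\Omega=-i(H-E_0)Y\Omega .
$$

Thus $Y\Omega=i\partial_\kappa\Omega$, up to a multiple of $\Omega$. It follows that

$$
\frac{d}{ds}\langle Y\rangle_0-\langle Y'\rangle_0=i\big(\langle\partial_s\Omega|\partial_\kappa\Omega\rangle-\mathrm{c.c.}\big),
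$$

so the left side of Eq. (9) is $|Q_m-\nu|$. Equation (7) and the inequality $\sqrt e\le\omega+e/\omega$ complete the proof of Theorem 1.

## IV. Avalanche breakdown of the pump

The argument above leaves room for the excitations to multiply in every cycle. We now build a chain in which they do. The sudden start leaves seeds with a density of order $\omega^2$, and each seed grows into a shower of about $\phi^m$ mobile carriers. A shower spreads over about $1/\omega$ cells in each cycle. It therefore remains dilute until $\phi^m\sim1/\omega$, which is just when its current competes with the quantized one.

### A. The model

The chain consists of two decoupled parts.

The first part is a fully dimerized RM pump with two fermion sites per cell. Each dimer has the Hamiltonian

$$
\cos\vartheta\,(f_2^\dagger f_2-f_1^\dagger f_1)+\sin\vartheta\,(f_1^\dagger f_2+\mathrm{h.c.}).
$$

The angle runs from $0$ to $\pi$ with dimers inside the cells, and then from $\pi$ to $2\pi$ with dimers joining neighboring cells. Both sweeps are flat at their ends and take place outside the seed stage defined below. This part has $\nu=1$. By the adiabatic theorem for two levels, it pumps a charge $1+O(m\omega^\infty)$ in cycle $m$. Here $O(\omega^\infty)$ means smaller than every power of $\omega$.

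The second part hosts the avalanche. Its cell $x$ contains:

- Two sites $2x,2x+1$ of a chain of spinless fermions of charge $+1$, the *carriers*. We use the orbitals $\mathsf a_{1,2}=(|2x\rangle\mp i|2x+1\rangle)/\sqrt2$.
- A static *register*. It is empty, or holds a neutral exciton $\mathsf b_1$ or $\mathsf b_2$, or holds a fermionic hole $\mathsf c_1$ or $\mathsf c_2$ of charge $-1$.
- A neutral qubit, the *flag*, which serves only to label the seeds.

The occupation states of these objects form the cell basis. Let $n_x$ count the carriers, register entry and raised flag in cell $x$, and let $N=\sum_xn_x$. The empty cell is $|0\rangle$. The *seed* $|*\rangle$ is the cell with an exciton $\mathsf b_1$ and a raised flag.

Fix a cell Hamiltonian $h_0$ that is diagonal and has simple spectrum. Its eigenvalue is $0$ on $|0\rangle$, $1$ on $|*\rangle$, and larger than $1$ otherwise. An *on-site stage* acts identically on every cell, in three steps. It interpolates linearly from $3n_x$ to $h_0$, then follows a path $R(s)h_0R(s)^\dagger$ that ends at a diagonal matrix, and finally interpolates linearly back to $3n_x$. All schedules are smooth and flat at their ends.

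One cycle has three stages.

1. **Seed stage, $|s|\le\pi/3$.** This is an on-site stage with $R=\exp[-i\theta(s)Z]$ and $Z=|0\rangle\langle*|+\mathrm{h.c.}$ The function $\theta$ is smooth, is supported in $|s|<\pi/6$, and has $\theta'(0)=\mu$.

2. **Gate stage, $\pi/3\le s\le\pi$.** This is an on-site stage with $R=\exp[i\pi\chi(s)(1-\Pi)/2]$, where $\chi$ rises from $0$ to $1$. The involution $\Pi$ ignores the flag, exchanges

$$
\mathsf a_j\leftrightarrow\mathsf a_1\mathsf b_j,\qquad \mathsf b_j\leftrightarrow\mathsf a_1\mathsf c_j\qquad(j=1,2), \tag{10}
$$

and fixes all other basis states. A lone carrier thus emits an exciton, and a lone exciton splits into a carrier and a hole. Both processes conserve charge.

3. **Hopping stage, $\pi\le s\le5\pi/3$.** Here

$$
H=3N-g(s)\sum_j(a_{j+1}^\dagger a_j+\mathrm{h.c.}),
$$

where $a_j$ annihilates a carrier. The smooth pulse has $0\le g\le1$ and $\int g\,ds=1$. In this stage $H\ge N$.

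At every $s$, the ground state of the whole chain has the form $U|\mathbf 0\rangle$, where $|\mathbf 0\rangle$ is a product state and $U$ is a circuit of bounded depth. Moreover $H-E_0\ge U\mathcal NU^\dagger$, where $\mathcal N$ counts the cells that differ from $|\mathbf 0\rangle$. Hence the gap is at least $1$, and (S) holds by Appendix A. The current of the second part annihilates its ground state, so the total value is $\nu=1$.

We use the adiabatic theorem in the following form [18]. Consider a smooth matrix family with simple spectrum, all of whose derivatives vanish at both ends. Its propagator maps each eigenvector to its continuation, up to a phase and an error $O(\omega^\infty)$. Up to such errors, a complete seed stage is therefore a diagonal unitary, and a gate stage is $\Pi$ times a diagonal unitary. We call the dynamics without these errors *ideal*.

Only the first seed stage is incomplete, because the drive starts in its middle. In the frame rotating with $R$, the two relevant levels have the Hamiltonian $|*\rangle\langle*|-\omega\theta'Z$. Its eigenvectors are tilted by an angle $\omega\theta'+O(\omega^3)$, and they are followed up to amplitudes $O(\omega^2)$. The tilt is present at the start and absent at the end. Each cell therefore ends in a superposition of $|0\rangle$ and $|*\rangle$, with seed probability

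$$
p=\mu^2\omega^2\,[1+O(\omega)]. \tag{11}
$$

Seeds are much farther apart than the distance that a signal can travel in $O(\ln(1/\omega))$ cycles. In this range of $m$, Appendix C shows that

$$
Q_m=1+p\,d_m+O(m^2\omega), \tag{12}
$$

where $d_m=\int_{(m-1)T}^{mT}\langle J\rangle\,dt$ is the charge displacement produced by a single seed in the second part, under the ideal dynamics. In the next two subsections we estimate $d_m$, with constants that do not depend on $\mu$.

### B. Growth of a single shower

Let $N_{\mathsf a},N_{\mathsf b},N_{\mathsf c}$ count the carriers, excitons and holes. Call a cell *crowded* if it contains at least two of these objects just before a gate. On cells that are not crowded, the gate acts as

$$
(N_{\mathsf a},N_{\mathsf b})\mapsto(N_{\mathsf a}+N_{\mathsf b},\,N_{\mathsf a}). \tag{13}
$$

This multiplies the weight $\phi N_{\mathsf a}+N_{\mathsf b}$ by exactly $\phi$. On crowded cells the gate does not increase the weight, and hopping conserves it. Charge neutrality gives $N_{\mathsf c}=N_{\mathsf a}$. After $m$ gates we therefore have, with certainty,

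$$
N_{\mathsf a}\le\phi^{m-1},\qquad N_{\mathsf b}+N_{\mathsf c}\le M:=\phi^m . \tag{14}
$$

The task is to show that crowding is rare, although the shower is a coherent many-body state. Let $y_m$ be the mean number of carriers in crowded cells after the $m$-th hopping stage, with $y_0=0$. We claim that

$$
y_m\le2y_{m-1}+C\omega^{1/2}\phi^{3m/2}. \tag{15}
$$

Registers and flags are conserved during hopping, so we may fix their configuration and average at the end. Let $\psi$ be the corresponding normalized state at the start of the stage. Let $S$ be the set of cells with a nonempty register, so that $|S|\le M$. Let $k$ be the mean number of carriers outside $S$ in $\psi$.

By Eq. (10), a carrier outside $S$ comes from a cell that was crowded before the gate and contained the same number of carriers. The average of $k$ is thus at most $y_{m-1}$.

Let $u$ be the one-body propagator of the stage, and let $P$ project onto the sites of $S$. For each orbital $\alpha$, with unit vector $e_\alpha$, we split the annihilation operator at the end of the stage as

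$$
a_\alpha=a(u^\dagger e_\alpha)=a_\alpha^{\rm in}+a_\alpha^{\rm out},
$$

using $P$ and $1-P$ respectively. The dispersive estimate of Appendix B gives

$$
\|a_\alpha^{\rm in}\|^2=\|Pu^\dagger e_\alpha\|^2\le\epsilon:=C\sqrt{\omega M}.
$$

We also have

$$
\|a_\alpha^{\rm out}\|\le1,\qquad\sum_\alpha\|a_\alpha^{\rm out}\psi\|^2=k\le M,\qquad\sum_\alpha\|a_\alpha\psi\|^2\le M .
$$

A carrier in a crowded cell either lies in $S$ or shares a cell outside $S$ with another carrier. Each of the at most $2M$ orbitals in $S$ contributes

$$
\|a_\alpha\psi\|^2\le2\|a_\alpha^{\rm out}\psi\|^2+2\epsilon .
$$

For the two orbitals $\alpha,\beta$ of a cell outside $S$, we write

$$
a_\alpha a_\beta=a_\alpha^{\rm out}a_\beta^{\rm out}+a_\alpha^{\rm in}a_\beta-a_\beta^{\rm in}a_\alpha^{\rm out}.
$$

The norm of $a_\alpha^{\rm out}a_\beta^{\rm out}\psi$ is at most that of $a_\alpha^{\rm out}\psi$, and at most that of $a_\beta^{\rm out}\psi$. This cell therefore contributes

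$$
2\|a_\alpha a_\beta\psi\|^2\le2\|a_\alpha^{\rm out}\psi\|^2+2\|a_\beta^{\rm out}\psi\|^2+8\epsilon\big(\|a_\beta\psi\|^2+\|a_\alpha^{\rm out}\psi\|^2\big).
$$

The sum of all contributions is at most $2k+20M\epsilon$, which proves Eq. (15).

Since $2<\phi^{3/2}$, iterating Eq. (15) gives

$$
y_m\le C\omega^{1/2}\phi^{3m/2}. \tag{16}
$$

The mean populations obey Eq. (13) at the $m$-th gate up to an error $Cy_{m-1}$. Each later gate amplifies such an error by a factor of order $\phi$. Starting from $(N_{\mathsf a},N_{\mathsf b})=(0,1)$, we obtain after $m$ gates

$$
\langle N_{\mathsf b}\rangle=F_{m-1}+O\big(\omega^{1/2}\phi^{3m/2}\big), \tag{17}
$$

where $F_n$ are the Fibonacci numbers, with $F_0=0$ and $F_1=1$.

### C. Current carried by the shower

The one-body velocity of the carriers, counted positive to the left, is

$$
v=-i\sum_j\big(|j+1\rangle\langle j|-|j\rangle\langle j+1|\big),\qquad\|v\|\le2 .
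$$

Its second quantization $V$ is conserved during hopping. A cell has two sites, so the current between cells satisfies $2J=-gV-\dot N_{\rm odd}$, where $N_{\rm odd}$ counts the carriers on odd sites. No current flows in the other stages. Hence

$$
d_m=-\frac{\langle V\rangle}{2\omega}+O(\langle N_{\mathsf a}\rangle), \tag{18}
$$

with expectation values taken just after the $m$-th gate.

The compression of $v$ to the orbitals $\mathsf a_1$ has diagonal entries $1$ and nearest-neighbor entries $-1/2$. It is therefore a nonnegative operator. This is why the gate puts every new carrier into $\mathsf a_1$.

Fix again the registers and flags, and let $\gamma$ be the one-body density matrix of the carriers, with $0\le\gamma\le1$. Let $P_{\mathsf b}$ and $P_{\mathsf c}$ project onto the orbitals $\mathsf a_1$ of the cells that hold an exciton or a hole, respectively. Put $P_\perp=1-P_{\mathsf b}-P_{\mathsf c}$ and

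$$
\eta=\operatorname{Tr}P_{\mathsf b}(1-\gamma)+\operatorname{Tr}P_\perp\gamma .
$$

A cell that was not crowded leaves the gate empty, or in a state $\mathsf c_j$, $\mathsf a_1\mathsf b_j$ or $\mathsf a_1\mathsf c_j$. None of these contributes to $\eta$, and any other cell contributes at most $2$. The average of $\eta$ is thus at most $2y_{m-1}$.

Compare $\gamma$ with $\gamma_0=P_{\mathsf b}+P_{\mathsf c}\gamma P_{\mathsf c}$, for which $\operatorname{Tr}v\gamma_0\ge N_{\mathsf b}$. The diagonal blocks of $\gamma-\gamma_0$ have total trace norm $\eta$. The remaining blocks are

$$
P_{\mathsf b}\gamma P_{\mathsf c}=-P_{\mathsf b}(1-\gamma)P_{\mathsf c},\qquad P_\perp\gamma(P_{\mathsf b}+P_{\mathsf c}),
$$

and their adjoints. By the Cauchy-Schwarz inequality and Eq. (14), each has trace norm at most $\sqrt{\eta M}$. Consequently

$$
\operatorname{Tr}v\gamma\ge N_{\mathsf b}-2\eta-8\sqrt{\eta M}.
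$$

We average this inequality, using the concavity of the square root and Eqs. (16) and (17). For $\omega\phi^m\le1$,

$$
F_{m-1}-C\phi^m(\omega\phi^m)^{1/4}\le\langle V\rangle\le2\phi^{m-1}. \tag{19}
$$

For $m\ge2$ we have $F_{m-1}\ge\phi^{m-3}$. We can therefore choose $\xi\le1$ such that $\langle V\rangle\ge\phi^m/9$ whenever $m\ge2$ and $\omega\phi^m\le\xi$.

Equations (11), (12) and (18) now give

$$
1-Q_m=\tfrac12\mu^2\omega\,\langle V\rangle+O(\omega^2\phi^m+m^2\omega).
$$

For $m\ge m_0(\mu)$ and small $\omega$, the error is a sufficiently small multiple of $\mu^2\omega\phi^m$, and Eq. (4) follows. For $m<m_0(\mu)$, the deviation is $O(\omega)$.

Suppose that $\mu^2\ge66/\xi$. At $m=\lfloor\log_\phi(\xi/\omega)\rfloor$, the lower bound in Eq. (4) is at least $\mu^2\xi/(20\phi)>2$. The upper bound stays below $1/2$ as long as $\phi^m\le1/(2\mu^2\omega)$. This proves the statements on the lifetime and on the reversal.

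Finally, if the drive starts at $s=\pi/3$, the ideal dynamics creates no seeds. Appendix C then gives $|Q_m-1|\le C_nm^2\omega^n$, which completes the proof of Theorem 2.

## V. Pumping without a stable gap

Without (S), an excitation can become large at no cost in energy. A single cycle then suffices to produce $1/\omega$ carriers from one seed.

We modify the second part of the chain as follows. Each cell receives another neutral qubit $\sigma_x\in\{0,1\}$, which is included in $n_x$. The seed is now the cell with $\sigma_x=1$ and a raised flag. The gate exchanges an otherwise empty cell with $\mathsf a_1\mathsf c_1$ if $\sigma_x=1$, whatever the flag, and fixes all other states.

Between the seed and gate stages we insert a *wall stage*, and we give each of the four stages the length $\pi/2$. The wall stage first interpolates linearly from $3N$ to

$$
H_w=3\Big(N-\sum_x\sigma_x\Big)+3N_w+\sigma_0 ,
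$$

where $N_w$ counts the bonds with $\sigma_x\ne\sigma_{x+1}$. It then adds the pulse

$$
g(s)\sum_xX_x\,\mathbb 1[\sigma_{x-1}\ne\sigma_{x+1}],
$$

where $X_x$ flips $\sigma_x$, and finally interpolates back.

The pulse annihilates the empty state and is bounded below by $-2N_w$. Since $N_w+\sigma_0\ge1$ for every configuration of $\sigma$ other than the empty one, the ground state remains unique with a gap of at least $1$. As before, $\nu=1$.

The term $\sigma_0$ affects only a fraction $O(1/\omega L)$ of the bonds in Eq. (1), up to exponentially small tails. Equations (11), (12) and (18) therefore hold for $m=1$ as $L\to\infty$, with $d_1$ computed without this term.

A seed consists of two adjacent domain walls. During the pulse they hop as free fermions, with site densities $\rho_i$ that sum to $2$. For a Slater determinant, the probability of finding particles at both $i$ and $j$ is at most $\rho_i\rho_j$. By Appendix B, the probability that the walls end within a distance $r\ge1$ of each other is at most

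$$
\sum_{|i-j|\le r}\rho_i\rho_j\le C\sqrt{\omega r}.
$$

The domain between the walls thus has a mean length of at least $c/\omega$, with $c>0$ independent of $\mu$.

The gate fills exactly the orbitals $\mathsf a_1$ of this domain. Hence $\langle V\rangle=\langle N_{\mathsf a}\rangle\ge c/\omega$, and

$$
1-Q_1\ge\frac{p}{2\omega}\,[1-O(\omega)]\,\frac c\omega-O(\omega)\ \longrightarrow\ \frac{c\mu^2}{2}.
$$

Choosing $\mu^2\ge4/c$ proves Theorem 3.

Let us note that there is no conflict with Ref. [2], where $\omega\to0$ is taken before $L\to\infty$. Theorem 3 shows that, after a sudden start, a gap alone does not allow these two limits to be exchanged.

## VI. Outlook and conclusions

For interacting pumps, the way in which the drive is started can determine the lifetime as well as the accuracy. A stable gap keeps the error after a sudden start below $C\omega e^{\Gamma m}$, and this form of the bound cannot be improved. One and the same gapped cycle can pump for longer than any power of $1/\omega$ when started smoothly, and run backwards after logarithmically many cycles when started suddenly.

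Our examples are engineered. They use smooth but non-analytic protocols and exact crossings between excited levels. They establish what a gap can guarantee, and they do not imply that an avalanche occurs in a given experimental system. We also have no control of the shower once it has become dense. It would be interesting to find the growth rate of the error in the interacting RM model, and to decide whether carrier multiplication occurs there when the bandwidth exceeds the gap.

# Supplementary Information

## Appendix A: Extensive operators and stability of the gap

We use the following consequences of the Lieb-Robinson bound [6,7,19].

- If $A$ and $B$ are extensive, so is $i[A,B]$.
- If $w$ is real, bounded and decays faster than any power, then $\int w(t)e^{iHt}Be^{-iHt}dt$ is extensive. The same holds for its $s$-derivative when $B'$ is extensive.
- Evolution for a bounded time under an extensive generator maps extensive operators to extensive operators. Each norm $\|\cdot\|_n$ of the image is bounded by a multiple of some norm $\|\cdot\|_{n'}$ of the original.

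Choose a real even Schwartz function $w$ with $\int w=1$, whose Fourier transform is supported in $(-\Delta,\Delta)$. Put $W(t)=\int_{-\infty}^tw-\mathbb 1[t>0]$. Let $B^d$ and $\mathcal IB$ be the integrals of $e^{iHt}Be^{-iHt}$ against $w$ and $W$, respectively. Integration by parts gives the first identity in Eq. (5), and the gap gives the second.

**Stability implies (S).** Let $\Omega$ be an eigenvector of $A$. Suppose that $H+\lambda A$ has a nondegenerate ground state for $|\lambda|\le1/(K\|A\|_{n_0})$. The vector $\Omega$ is an eigenvector for all $\lambda$, so by continuity it remains the ground state. Thus $H-E_0+\lambda(A-\langle A\rangle_0)\ge0$ in this range, which is (S).

**Product states.** Let $|\mathbf 0\rangle$ be a product state and an eigenvector of $A$. Let $\mathbb E_\Lambda$ be the partial expectation in this state over the cells in $\Lambda$. This map preserves the eigenvector and its eigenvalue. Ordering the cells, we obtain

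$$
A-\langle A\rangle_0=\sum_yD_y,\qquad D_y=\mathbb E_{\{x<y\}}(1-\mathbb E_{\{y\}})A,\qquad D_y|\mathbf 0\rangle=0 .
$$

Only terms $A(X)$ with $y\in X$ contribute to $D_y$. Let $D_{y,r}$ be its partial expectation over the cells farther than $r$ from $y$, and set $D_{y,-1}=0$. Then

$$
\|D_y-D_{y,r}\|\le4\|A\|_3(1+r)^{-3}.
$$

The difference $D_{y,r}-D_{y,r-1}$ is Hermitian, annihilates $|\mathbf 0\rangle$, and acts on at most $2r+1$ cells. It is therefore bounded, with either sign, by its norm times the number of excited cells among them. Summing over $y$ and $r$ gives

$$
\pm(A-\langle A\rangle_0)\le C\|A\|_3\,\mathcal N .
$$

Consequently (S) holds whenever $\Omega=U|\mathbf 0\rangle$ and $H-E_0\ge\Delta\,U\mathcal NU^\dagger$, with $U$ a circuit of bounded depth or a bounded-time evolution as above. This covers the chain of Sec. IV. It also covers the half-filled RM chain, for which $U$ is the free-fermion quasi-adiabatic flow from the limit of decoupled sites.

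**Weak perturbations.** The following argument is standard [13]. Let $H$ satisfy (S), and let $H_\lambda=H+\lambda B$ with $B$ of finite range. As long as the gap exceeds $\Delta/2$, the flow $\partial_\lambda U=-i(\mathcal I_\lambda B)U$ transports the ground state, where $\mathcal I_\lambda$ is built from $H_\lambda$ with the gap $\Delta/2$. By Eq. (5),

$$
U^\dagger H_\lambda U=H+A_\lambda,\qquad A_\lambda=\int_0^\lambda U^\dagger B^dU\,d\lambda' .
$$

The operator $A_\lambda$ has $\Omega$ as an eigenvector, and $\|A_\lambda\|_{n_0}\le C|\lambda|$. With $E_\lambda$ the ground-state energy of $H_\lambda$, (S) gives

$$
U^\dagger(H_\lambda-E_\lambda)U\ge(1-CK|\lambda|)(H-E_0).
$$

For small $|\lambda|$, uniformly in $L$, the gap therefore stays above $\Delta/2$ and $H_\lambda$ satisfies (S). This includes weak interactions and weak disorder in the RM chain.

## Appendix B: Spreading of a single carrier

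On the infinite chain, the hopping stage has the kernel

$$
u_j=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,e^{ikj+2i\omega^{-1}\cos k}.
$$

We claim that, for every finite set $I$ of sites,

$$
\sum_{j\in I}|u_j|^2\le C\sqrt{\omega|I|}. \tag{B1}
$$

Split the integral according to whether $|\cos k|\ge z$ or $|\cos k|<z$, where $0<z\le1$. The first region consists of at most three intervals, on which the second derivative of the phase has modulus at least $2z/\omega$. By van der Corput's lemma [20], it contributes at most $C\sqrt{\omega/z}$ to each $|u_j|$. By Parseval's identity, the second region contributes a vector of squared norm at most $z$.

The sum in Eq. (B1) is thus at most $C\omega|I|/z+2z$. We choose $z=\sqrt{\omega|I|}$ if this is at most $1$. Otherwise the claim is trivial.

On a ring, the kernel is the periodization of $u_j$. Since $u_j$ decays exponentially for $|j|>C/\omega$, Eq. (B1) holds with a larger constant for $L\ge L_0(\omega)$. An orbital $\mathsf a_{1,2}$ is a combination of two sites, so the same bound applies to it.

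## Appendix C: Reduction to a single seed

Let $j_0$ be the current of the second part through a fixed bond, and let $t\le mT$. For bounded finite-range couplings, the Lieb-Robinson bound [21] reads

$$
\|[j_0(t),O_x]\|\le C\|O_x\|\,e^{v_{\rm LR}t-|x|}
$$

for any local even operator $O_x$ at distance $|x|$ from the bond. The constants do not depend on $L$ or on the on-site terms, so the bound also holds for the ideal dynamics.

Choose $\ell=C_1m/\omega$ with $C_1$ large. Deleting all couplings outside the window $|x|\le\ell$ changes $\langle j_0(t)\rangle$ by $O(e^{-c\ell})$. Inside the window, replacing every complete on-site stage by its ideal version costs $O(m\ell\,\omega^\infty)$.

If no seeds are created, the ideal state is empty and carries no current. Integrating the two errors over one period then gives the last statement of Theorem 2.

After a sudden start, the ideal dynamics and the current both conserve every flag. The product state described by Eq. (11) may therefore be replaced by a mixture in which each cell independently holds a seed with probability $p$. There are three cases.

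- With no seed in the window, the current vanishes.
- Two or more seeds occur with probability $O(p^2\ell^2)$, and $j_0$ is bounded.
- A single seed at a given cell $x$ has probability $p[1+O(p\ell)]$. We write $\langle\cdot\rangle_x$ for the corresponding expectation.

We now restore the deleted couplings and extend the sum over $x$ to the whole ring, at an exponentially small cost. For $m=O(\ln(1/\omega))$ we have $p\ell=O(m\omega)$, and therefore

$$
\langle j_0(t)\rangle=p\sum_x\langle j_0(t)\rangle_x+O(m^2\omega^2).
$$

By translation invariance, the sum equals the total current $\langle J(t)\rangle$ generated by one seed. Integrating over the $m$-th cycle and adding the charge of the dimerized pump gives Eq. (12).
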